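\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\p{\partial}
\newcommand\pb{\bar\partial}
\newcommand\vp{\varphi}
\newcommand\CI{{\cal I}}
\newcommand\CK{{\cal K}}
\newcommand\CO{{\cal O}}
\newcommand\CW{{\cal W}}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\renewcommand\tilde[1]{\widetilde{#1}}
\renewcommand\hat[1]{\widehat{#1}}
\begin{document}
\title{The Worldsheet Super-Higgs Effect at Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lightlike tachyon condensation in the $E_8$ heterotic string admits a gauge,
found by Ho\v rava and Keeler, in which the worldsheet gravitino propagates.
We show that this gauge and superconformal gauge give the same integrands for
Neveu-Schwarz amplitudes, exactly in the tachyon coupling, on every Riemann
surface without Dirac zero modes. The vertex operators of the two gauges
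differ by a leg factor and by a shift of the goldstino by the gravitino. The
gravitino zero modes provide canonical odd moduli, which degenerate precisely
when a Dirac zero mode appears.
\end{abstract}
\maketitle

Two gauge choices for one string background should give the same amplitudes.
When the gauge-fixed theories have different fields, formal manipulations of
the path integral do not establish this. Anomalies, moduli and the
singularities at vertex operators must all be accounted for.

Ho\v rava and Keeler met this question in the condensation of the tachyon of
the $E_8$ heterotic string along a lightlike direction $X^+$ \cite{hk,hk2}.
They fixed worldsheet supersymmetry by setting the superpartner of $X^+$ to
zero, which leaves a propagating gravitino. They showed that one-loop
determinants shift the dilaton so that the total central charge vanishes, and
proposed that the resulting theory is dual to the one in superconformal gauge.
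Their argument is local on the worldsheet, and it leaves an interaction between
the gravitino and the transverse fields which is weak only at late times. A
related Type 0 background was shown by Hellerman and Swanson \cite{hs} to
approach the Berkovits-Vafa model \cite{bv}, again at late times. To our
knowledge, no amplitudes have been constructed in the alternative gauge.

In this letter we construct them and derive the proposed duality, for any
number of Neveu-Schwarz (NS) states, at any genus and to all orders in both
interactions. The closest precedent is the equivalence of the lightcone and
covariant superstring \cite{adp,im}, from which we borrow the idea of
canceling longitudinal loops against ghost loops. That equivalence involves
no condensate and no propagating gravitino.

We use a Euclidean worldsheet $\Sigma$ with metric $h$, and take the
supersymmetric side to be holomorphic. Let $\vp=k_+X^+$ and $Y=2V_-X^-$, where
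$k_+$ and $V_-$ are the gradients of the tachyon exponent and of the dilaton.
Their superpartners are $\psi$ and $\rho$, the gravitino is $\chi$, and the
goldstino is $\lambda$. Define
\be
F=h^{1/4}e^{\vp},\qquad v=\p\ln F,\qquad \nabla=\p-2jv,
\ee
where $j$ is the holomorphic weight of the field on which $\nabla$ acts. For
$\chi$ and the supersymmetry parameter $\epsilon$, $j=-1/2$. Worldsheet
integrals include the measure $d\,{\rm Re}z\,d\,{\rm Im}z/\pi$, and delta
functions are normalized to it, so that $\pb z^{-1}=\delta$. After a rescaling
of the fermions and of the tachyon coupling $\mu$, the action is
\begin{align}
\label{act}
S=S_\perp+\int\Big\{&\p Y\pb\vp+\rho\pb\psi+\chi G+\tfrac12\lambda\p\lambda
+\mu\lambda\psi F\nonumber\\
&+\tfrac12\mu^2F^2+\tfrac14\sqrt hR\,(\tfrac12Y+q\vp)\Big\},
\end{align}
with $G=\psi\p Y+\nabla\rho-2qD\psi+G_\perp$ and $D$ the covariant derivative
of $h$. The transverse theory $S_\perp$ may be any $(0,1)$ superconformal
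theory with $c=12-12q$ and $\bar c=47/2-12q$. The background of \cite{hk} has
$q=0$, eight free multiplets and the level-two $E_8$ current algebra. The
transformation rules that we need are
\begin{gather}
\delta\psi=-\nabla\epsilon,\qquad\delta\lambda=\mu F\epsilon,\label{susy}\\
\delta\nu=\pb\xi+2\epsilon\chi,\qquad
\delta\chi=\pb\epsilon+\xi\p\chi-\tfrac12\chi\p\xi.\label{gauge}
\end{gather}
In the second line we have included a diffeomorphism $\xi$, and $\nu$ is the
Beltrami differential.

In superconformal gauge we take vertex operators
\be
\label{vop}
V_i=c\bar c\,\delta(\gamma)\,e^{a_iY+p_i\vp}\,\CO_i
\ee
at points $z_i$, $i=1,\ldots,n$, with the matter part a superconformal primary
of weights $(1/2,1)$. Here $\CO_i$ is a polynomial in transverse operators and
in $\p\vp$, $\pb\vp$, $\psi$, $\lambda$ and their derivatives. We assume
throughout that no $a_i$ is rational. This holds whenever the lightcone
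momenta, proportional to ${\rm Im}\,a_i$, are nonzero.

There is one such operator for each NS state of the lightcone spectrum, as in
the DDF construction \cite{ddf}. Indeed, changes of the local superconformal
coordinate shift the Taylor coefficients of $\vp$ and $\psi$ at the puncture
triangularly, with nonzero diagonal entries $(m+1)/2-a$ and $m-a$, $m\geq1$.
Hence there is a coordinate in which $\psi$ and the derivatives of the regular
part of $\vp$ vanish to all orders. Any level-matched operator made of
$\lambda$ and the transverse fields gives a primary when inserted in this
coordinate.

At genus $g$ there are $N=2g-2+n$ odd moduli $\zeta^I$, and we assume $N>0$.
One chooses a slice $\chi=\zeta^I\chi_I$, inserts the Faddeev-Popov
superdeterminant of (\ref{gauge}), and integrates over the $\zeta^I$
\cite{dp,witten}. We call the resulting density on the bosonic moduli space
$\CI$, and evaluate it at a fixed value of the constant mode $\vp_c$ of $\vp$.
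As usual in conformal perturbation theory, power singularities of the
interaction at the punctures are defined by analytic continuation in the
exponent.

The alternative gauge is $\psi=0$. In terms of $\tilde\chi=F\chi$ and
$\tilde\rho=\rho/F$, which have antiholomorphic weights $3/2$ and $-1/2$, its
action is
\begin{align}
\label{alt}
\tilde S=S_\perp+\int\Big\{&\p Y\pb\vp+\tilde\chi\p\tilde\rho
+\tilde\beta\p\tilde\gamma+\tfrac12\lambda\p\lambda\nonumber\\
&+F^{-1}\tilde\chi G_\perp+\tfrac12\mu^2F^2\nonumber\\
&+\tfrac14\sqrt hR\,\big(\tfrac12Y+(q+1)\vp\big)\Big\}.
\end{align}
The commuting ghosts $\tilde\beta,\tilde\gamma$ have spin $1/2$. At $q=0$ this
is the theory obtained in \cite{hk}, including the shift of the dilaton. We
take (\ref{alt}) as a definition. It is coupled to $bc$ ghosts and integrated
over moduli like a bosonic string, and we call its integrand $\tilde\CI$.

To guess its vertex operators, note that $\psi=0$ is locally preserved when
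$F\epsilon$ is antiholomorphic. Such a transformation shifts $\lambda$, and the
shift can be compensated by the gravitino. Near a puncture at $z=0$, where
$F\sim|z|^{-2a}$, let $f(\bar z)$ be the power series solving
\be
\label{f}
F\,\pb(f/F)=\tilde\chi.
\ee
Here $\tilde\chi$ may have a simple pole. The recursion for the coefficient of
$\bar z^m$ divides by $m+a$, so $f$ exists and is unique. The combination
$\lambda-\mu f$ is invariant. This suggests the operators
\begin{gather}
\label{dict}
\tilde V_i=\frac{1}{\ell(a_i)}\,c\bar c\,e^{a_iY+(p_i+1)\vp}\,\hat\CO_i\,
\tilde\rho,\\
\hat\CO_i=\CO_i\big|_{\psi\to0,\ \lambda\to\lambda-\mu f},\qquad
\ell(a)=\frac{\Gamma(a)}{\Gamma(1-a)},\nonumber
\end{gather}
in which the modes of $\tilde\chi$ contained in $f$ act on $\tilde\rho$. For
the tachyon, $\lambda\tilde\rho$ is replaced by $\lambda\tilde\rho-\mu/a$. The
leg factor $\ell(a)$ will come out of the calculation.

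Our result can now be stated. {\it Suppose that the spin structure of $\Sigma$
admits no holomorphic spinor. Then superconformal gauge has a canonical
nondegenerate slice on which, for all operators (\ref{vop}), all $\mu$ and all
$\vp_c$,}
\be
\label{main}
\tilde\CI(\tilde V_1,\ldots,\tilde V_n)=C_g\,\CI(V_1,\ldots,V_n).
\ee
{\it The nonzero constant $C_g$ depends only on the genus.} Its value is a
matter of how determinants are normalized, and we suppress the overall sign
associated with the ordering of anticommuting insertions.

We begin with the left side of (\ref{main}). As in other lightlike backgrounds
\cite{hs,hs2}, $Y$ appears linearly. Its integral imposes $\sum a_i=1-g$ and
sets $\vp=\vp_0$, where
\be
\label{flat}
\p\pb\ln F=-\sum_ia_i\delta_{z_i}.
\ee
From now on $F$, $v$ and $\nabla$ refer to this solution. Thus $F^2|dz|^2$ is a
flat conical metric, complex if the $a_i$ are, and $\nabla$ commutes with $\pb$
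away from the punctures. We write $\vp_i$ for the value of $\vp_0$ at $z_i$
with the logarithm of the geodesic distance subtracted.

Let $\omega_I$ be a basis of the $N$ holomorphic $3/2$-differentials with at
most simple poles at the $z_i$. The integral over $\tilde\rho$ sets
$\tilde\chi=\zeta^I\bar\omega_I$, that is,
\be
\label{slice}
\chi=\zeta^I\chi_I,\qquad\chi_I=\bar\omega_I/F,\qquad\nabla\chi_I=0.
\ee
Let $Z_{1/2}$ be the chiral Dirac determinant. Define $Z_{3/2}$ by writing the
correlator of an anticommuting system of weights $(3/2,-1/2)$, with insertions
at $N$ points $x_J$ and at the $z_i$ respectively, as
$Z_{3/2}\det\omega_I(x_J)$. Then
\begin{gather}
\label{left}
\tilde\CI=\frac{\bar Z_{3/2}}{\bar Z_{1/2}}\,
\frac{e^{-\Lambda}}{\prod_i\ell(a_i)}\,\CW,\\
\Lambda=\tfrac14\int\sqrt hR\,\vp_0-\sum_i\vp_i,\nonumber
\end{gather}
where
\begin{align}
\label{W}
\CW={}&Z_0\exp\Big[\sum_ip_i\vp_i-\int\big(\tfrac q4\sqrt hR\,\vp_0
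+\tfrac12\mu^2F^2\big)\Big]\nonumber\\
&\times\int d^N\zeta\,\Big\langle e^{-\int\chi G_\perp}\prod_i\hat\CO_i
\Big\rangle_{\perp,\lambda}.
\end{align}
The factor $Z_0$ collects the free $bc$ and $Y\vp$ integrals, which are common
to both gauges.

The idea is to use (\ref{slice}) as the slice in superconformal gauge. It is
the analog, for our conical metric, of the familiar slice orthogonal to the
gauge orbits \cite{dp}. Since the equation of motion of $\rho$ is
$\pb\psi=-\nabla\chi$, we expect $\psi$ to vanish on it dynamically. However,
$\chi$ is singular at the punctures, and this has finite effects.

To control them, choose a smooth function $\Omega$ which equals $|z-z_i|^2$
near each puncture and is positive elsewhere, and set $\chi_t=\Omega^t\chi$.
For large ${\rm Re}\,t$ this is an ordinary gravitino, vanishing to high order
at the punctures. We compute with it and continue to $t=0$. Two facts govern
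the continuation.

First, $\pb$ can be inverted near a puncture term by term in a Taylor series,
\be
\label{inv}
|z|^{2\eta}z^m\bar z^{\,l-1}\mapsto\frac{|z|^{2\eta}z^m\bar z^{\,l}}{\eta+l},
\ee
up to a smooth function that is fixed globally. For $\eta=k(a+t)$ with $k$ a
positive integer, the denominators do not vanish at $t=0$.

Second, consider a multiple integral whose integrand is locally a sum of smooth
functions times meromorphic ones, with poles on the diagonals and at the
punctures. Suppose that each variable near a puncture also carries a factor
$|z|^{2k(a+t)}/\bar z$ with $k\geq1$. The expansion of (\ref{W}) in $G_\perp$
and all the loops below are of this type. We take principal values on the
diagonals (compare \cite{lz}), by inserting $|x-y|^{2t'}$ and continuing to
$t'=0$. Such an integral is regular at $t=t'=0$. To see this, blow up the
diagonals, including those with the punctures \cite{fm}. The singularities
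become products of factors $|w|^{2\eta}w^{-m}\bar w^{-m'}$, whose integrals
have poles only at integer $\eta<\min(m,m')$. At $t=t'=0$, a cluster of points
containing a puncture has noninteger $\eta$, and any other cluster has $\eta=0$
and $m'\leq0$. Neither gives a pole.

Differentiating or changing a regulator produces $t$ or $t'$ times an integral
of the same type. Therefore total $\p$ derivatives integrate to zero, and the
integrals are independent of $\Omega$ and of the metric used to measure
$|x-y|$. In particular, the gravitino interaction in (\ref{alt}) generates no
Weyl anomaly at any order.

We next show that (\ref{slice}) is a legitimate slice. The coordinates of
$\chi_t$ in a holomorphic chart of supermoduli space are found by solving
finitely many $\pb$ equations, order by order in $\zeta$. By (\ref{inv}) they
continue to $t=0$, where they define a family of ordinary super Riemann
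surfaces. The continued integrand is the pullback of the standard measure to
this family. Its odd coordinates are $\zeta^IM_{IJ}+O(\zeta^3)$, with
\be
M_{IJ}=\int\bar\omega_I\,\omega_J/F,
\ee
so the slice is nondegenerate exactly when $\det M\neq0$.

Suppose that a linear combination $\chi$ of the $\chi_I$ is orthogonal to all
the $\omega_J$. By Serre duality $\chi=\pb\epsilon$, where near each puncture
$\epsilon=f/F+\epsilon_0$, with $\epsilon_0$ holomorphic and vanishing there.
Since $\nabla\chi=0$ and $\nabla(f/F)=0$, the spinor $\nabla\epsilon$ is
holomorphic on all of $\Sigma$, and so it vanishes. Then $\epsilon_0=0$,
because a nonzero solution of $\nabla\epsilon_0=0$ would behave as $z^a$. It
follows that $F\epsilon$ is a global antiholomorphic spinor. Hence $\epsilon=0$
and $\chi=0$, which proves $\det M\neq0$.

Conversely, if $\psi_0$ is a nonzero holomorphic spinor, $\nabla\psi_0$ is a
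nonzero combination of the $\omega_J$, and
$\int\chi_I\nabla\psi_0=\int\p(\chi_I\psi_0)=0$. The slice thus degenerates
precisely when our hypothesis fails. These are also the surfaces on which
$\tilde\beta$ and $\tilde\gamma$ have zero modes.

We can now evaluate $\CI$. With $\vp=\vp_0+\vp'$, the integrals over $Y$ and
$\rho$ in (\ref{act}) impose the linear equations
\be
\label{lin}
\p(\pb\vp'+\chi_t\psi)=0,\quad
\pb\psi+\chi_t\p\vp'=-t(\p\ln\Omega)\chi_t.
\ee
They are solved by a finite iteration in $\zeta$, and both $\vp'$ and $\psi$
are $O(t)$. By (\ref{inv}), near a puncture each is a smooth function plus
terms $|z|^{2k(a+t)}z^{-m}$ times smooth functions. No negative powers of
$\bar z$ occur, since the $1/\bar z$ in each $\chi_t$ is removed by the
accompanying $\pb^{-1}$. A vertex operator sees only the smooth part, so in
(\ref{vop}) we may set $\vp'=\psi=0$ as $t\to0$. The potential
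$\int F^2e^{2\vp'}$ tends to $\int F^2$, because a pole at $t=0$ would require
a negative power of $\bar z$.

The Yukawa coupling is more delicate. We remove it by shifting
$\lambda\to\lambda+\lambda_t$, with
\be
\p\lambda_t=-\mu Fe^{\vp'}\psi.
\ee
The source is $O(t)$, but inverting $\p$ on $|z|^{2t}/z$ gives a factor $1/t$.
This is the only small denominator, and it arises from the $k=1$ part of
$\psi$. Equations (\ref{f}) and (\ref{lin}) show that the relevant term of
$F\psi$ is $-t|z|^{2t}f/z+O(t^2)$. Near the puncture, therefore,
\be
\label{eat}
\lambda_t=\mu\big(|z|^{2t}-1\big)f+O(t).
\ee
The smooth term is fixed as follows. If the first term of (\ref{eat}), cut off
away from each puncture, is subtracted from $\lambda_t$, the remaining source
gives an $O(t)$ solution. The action of $\lambda_t$ is proportional to
$\int\lambda_tFe^{\vp'}\psi$, and tends to zero by the argument used for the
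potential. Its smooth part, however, tends to $-\mu f$. The only effect of the
Yukawa coupling is thus to replace $\lambda$ by $\lambda-\mu f$ in the vertex
operators. This is how the goldstino and the gravitino combine in amplitudes,
and it completes the derivation of the factor $\CW$.

It remains to include the Jacobian of (\ref{lin}) and the Faddeev-Popov
superdeterminant. Eliminating the even variables from each gives
\be
\label{right}
\CI=\frac{Z_{1/2}}{Z_{3/2}\det M}\,\frac{\det(1+K_1)}{\det(1+K_2)}\,\CW,
\ee
where the first factor comes from the free $\psi\rho$ and $\beta\gamma$
systems, and $K_1$, $K_2$ are bilinear in $\chi$. We now show that the second
factor equals one.

Let $S(x,y)$ be the Szeg\H o kernel. Let $P(x,y)$ be the superghost propagator,
which gives the solution $\epsilon(x)$ of
$\pb\epsilon+\chi_I\delta\zeta^I=\delta_y$ whose smooth part vanishes at the
punctures. It is a meromorphic $3/2$-differential in $y$, and
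\be
\label{P}
\pb_xP(x,y)=\delta(x-y)-\chi_I(x)(M^{-1})^{JI}\omega_J(y).
\ee
The two propagators are related by
\be
\label{key}
\nabla_xP(x,y)=-\nabla_yS(x,y).
\ee
Indeed, $\nabla\chi_I=0$ makes the left side a holomorphic spinor in $x\neq y$,
regular at the punctures just as $\nabla\epsilon$ was above. Both sides have
polar part $-(x-y)^{-2}+v(y)(x-y)^{-1}$, so their difference is a holomorphic
spinor and vanishes.

Let $\Delta(x,y)\sim\ln|x-y|^2$ be the scalar Green function, and put
$E(y,x)=\p_x[\Delta(x,z_1)-\Delta(x,y)]$. The first equation in (\ref{lin})
gives $\vp'(y)=-\int_xE(y,x)\chi\psi$ up to a constant. Hence
\be
K_1(x',x)=-\int_yS(x',y)\chi(y)\,\p_yE(y,x)\chi(x).
\ee

For $K_2$ we must supplement (\ref{gauge}) by the variations $\delta m^A$ of
the holomorphic even moduli, with Beltrami differentials $\nu_A$ supported away
from the punctures. The antiholomorphic ghosts enter triangularly and
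contribute only to $Z_0$. The slice depends on $m^A$ only through $F$, so
\begin{gather}
\delta\chi=\pb\epsilon+\chi_I\delta\zeta^I-\chi\,\delta\vp,\label{dchi}\\
\delta\vp=\tfrac12\nabla\xi+\delta m^A\p_A\ln F.\nonumber
\end{gather}
Here $\delta\vp$ is the response of $\ln F$ to the Beltrami differential
$\nu=\pb\xi+\nu_A\delta m^A$. Flatness of $F^2(dz+\nu d\bar z)d\bar z$ gives
\be
\label{resp}
\p\big(\pb\delta\vp-\tfrac12\nabla\nu\big)=0,
\ee
so $\delta\vp(y)=-\frac12\int_x\nabla_xE(y,x)\,\nu$ up to a constant. The
constant drops out, since $\int_yP(x,y)\chi(y)=0$. This last step can be taken
before the continuation, because (\ref{dchi}) holds for every $t$ with $F$
replaced by $F\Omega^{-t}$. Eliminating the even variables sets
$\nu=2\chi\epsilon$, and we find
\be
K_2(x',x)=\int_yP(x',y)\chi(y)\,\nabla_xE(y,x)\chi(x).
\ee
Now consider ${\rm Tr}\,K_2^k$. At each $x$ vertex, integrate by parts and use
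$\nabla\chi=0$. The derivative moves to the adjacent $P$, which by (\ref{key})
becomes $\nabla_yS$. A second integration by parts, at each $y$ vertex, turns
$E$ into $-\p_yE$. The result is ${\rm Tr}\,K_1^k$. The two determinants in
(\ref{right}) cancel to all orders in the gravitino.

Comparing (\ref{left}) with (\ref{right}), we see that the duality has been
reduced to the identity
\be
\label{det}
\det M=C_g\,\bigg|\frac{Z_{1/2}}{Z_{3/2}}\bigg|^2e^{\Lambda}\prod_i\ell(a_i).
\ee
On the sphere, take $\omega_I=z^{I-1}/\prod_i(z-z_i)$. With $C_0=1$, the
identity reads
\be
\det M=\prod_i\ell(a_i)\prod_{i<j}|z_i-z_j|^{2(a_i+a_j-1)}.
\ee
This is a known Coulomb integral \cite{bf}, given by Eq.~(1.13) of \cite{fl}
with $m=0$. Products of gamma functions are also known to occur in determinants
of periods \cite{st}, and integrals similar to $M_{IJ}$ have been studied at
higher genus in \cite{prr}. We derive (\ref{det}) directly, by showing first
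that the ratio of its two sides is independent of the moduli.

The ratio is Weyl invariant. Under $\delta h=2\varpi h$ at fixed $F$, the
matrix $M$ is unchanged and
$\delta\Lambda=-\frac12\int\sqrt hR\,\varpi+\sum\varpi(z_i)$. The first term
cancels the anomaly of $|Z_{1/2}/Z_{3/2}|^2$, whose central charge is $1+11$.
This is the counting of \cite{hk}. The second term cancels the weights of the
insertions in $Z_{3/2}$. We may therefore vary the moduli by a $\nu$ supported
in a disk which contains no punctures and in which $h=|dz|^2$.

The product $Z_{3/2}\det M$ is the correlator of the anticommuting system with
its weight-$3/2$ fields smeared against the $\chi_I$, and the corresponding
propagator is $P$. It varies through its stress tensor and through
$\delta\chi_I=-\delta\vp\,\chi_I$:
\be
\label{var}
\delta\ln(Z_{3/2}\det M)=-\int\nu\,T_{3/2}-\int\delta\vp\,\CK,
\ee
where $\CK=\chi_I(M^{-1})^{JI}\omega_J$. Write $P=(x-y)^{-1}+r(x,y)$ and
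$S=(x-y)^{-1}+s(x,y)$, with $s$ antisymmetric. The expectation values of the
stress tensors are $T_{3/2}=(\frac32\p_x+\frac12\p_y)r$ and $T_{1/2}=-\p_ys$,
evaluated at $x=y$. The finite part of (\ref{key}) on the diagonal is
$(\p_x+v)r+\p v=T_{1/2}$. In terms of $J(z)=r(z,z)+2v(z)$, this gives
\be
\label{TT}
T_{3/2}=T_{1/2}+\tfrac12\nabla J-2(\p v-v^2).
\ee
The inhomogeneous terms in the transformation laws of $r(z,z)$ and $2v$ cancel,
so $J$ is a one-form. Near a puncture $P$ contains $x/[y(x-y)]$, which
contributes $1/z$ to $r(z,z)$. The rest of $r(z,z)$ is holomorphic or carries a
factor $|z|^{2a}$. Hence (\ref{flat}) and (\ref{P}) imply
\be
\label{J}
\pb J=-\CK+\sum_i(1-2a_i)\delta_{z_i}.
\ee

We use this to eliminate $\CK$ from (\ref{var}), and integrate by parts. By
(\ref{resp}), $\pb\delta\vp=\frac12\nabla\nu+\bar\alpha$ for some
antiholomorphic one-form $\bar\alpha$. We will see in a moment that
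$\int J\bar\alpha=0$. The terms in $\nabla J$ then cancel, leaving
\begin{align}
\label{var2}
\delta\ln\frac{Z_{3/2}\det M}{Z_{1/2}}={}&2\int\nu\,(\p v-v^2)\nonumber\\
&-\sum_i(1-2a_i)\,\delta\vp(z_i).
\end{align}
The right side is exactly $\delta\Lambda$, as follows from (\ref{resp}),
$\delta(\sqrt hR)=4\p^2\nu$ and
$\frac18\sqrt hR=\p\pb\vp_0+\sum a_i\delta_{z_i}$. The factors $\bar Z_j$ do
not depend on $\nu$. The variation with respect to $\bar\nu$ follows by complex
conjugation, with $a_i\to\bar a_i$.

The integral $\int J\bar\alpha$ vanishes because $J$ is $\p$-exact. Define
\be
U(x,y)=\int_z\overline{S(x,z)}\,F(z)\,S(z,y),
\ee
so that $\p_xU=F(x)S$ and $\pb_yU=-\bar SF(y)$. By (\ref{key}),
$F(x)P+\nabla_yU$ is an antiholomorphic spinor in $x$. It has no poles at the
punctures, and hence is zero. Thus $u=U/F(y)$ satisfies
\be
(\p_x+\p_y)u=\frac{F(x)}{F(y)}\,(S-P).
\ee
Write locally $F=F_R(z)F_L(\bar z)$. The equations for $\p_xU$ and $\pb_yU$
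show that
\be
u=\frac{F_L(\bar x)}{F_L(\bar y)}\ln|x-y|^2+u_0(x,y),
\ee
with $u_0$ smooth. The first term is annihilated by $\p_x+\p_y$. On the
diagonal we obtain $J=\p\sigma$, where $\sigma=2\ln F-u_0(z,z)$ is a globally
defined function. When $x$ and $y$ approach a puncture together, the regions of
$z$ near it and away from it contribute terms to $U$ of scaling degree $m-2a$
and $m$ respectively, with integer $m\geq0$. So $\sigma$ has no term of
negative integer degree, and $\int\p\sigma\,\bar\alpha$ has no boundary
contribution.

The even spin curves without holomorphic spinors form a connected space.
We have therefore established (\ref{det}) with $C_g$ replaced by a meromorphic
function $C(a_1,\ldots,a_n)$. To determine it, take $n\geq3$, $a_1,a_2>0$ and
$a=a_1+a_2<1$, and let $d=z_1-z_2\to0$. Choose
$\omega_1\simeq1/[(z-z_1)(z-z_2)]$, and take the other $\omega_I$ to be a basis
for the surface with the two punctures merged. If $\vp_*$ is the subtracted
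value of $\vp_0$ at the merged puncture, the complex beta integral gives
\be
M_{11}\simeq e^{-\vp_*}|d|^{2a-2}\,\frac{\ell(a_1)\ell(a_2)}{\ell(a)}.
\ee
The other entries in the first row and column are $O(1+|d|^{2a-1})$. Hence
$\det M$ is asymptotic to $M_{11}$ times the determinant for the merged
surface. On the right side of (\ref{det}), $|Z_{3/2}|^2$ acquires a factor
$|d|^2$ and $e^\Lambda$ a factor $e^{-\vp_*}|d|^{2a}$, relative to the merged
surface. It follows that $C(a_1,a_2,\ldots)=C(a_1+a_2,\ldots)$, first in this
range and then everywhere by analyticity. For $n=3$ the sum of the $a_i$ is
fixed, so $C$ depends only on $a_3$. By symmetry it depends only on $a_1$, and
so it is constant. Merging punctures gives the same constant for every $n$.
This completes the derivation of (\ref{det}), and of (\ref{main}).

As an illustration, consider three tachyons on the sphere, with
$\CO_i=\lambda e^{ik_i\cdot X_\perp}$ and $\sum a_i=1$. In the alternative
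gauge the single gravitino zero mode must be supplied by one of the shifts
$-\mu f$, each of which gives $\mu/a_i$. Without these shifts the amplitude
would vanish. With $(z_1,z_2,z_3)=(1,\infty,0)$ we have
$\int F^2=e^{2\vp_c}\prod\ell(1-2a_i)$. Integrating over $\vp_c$ as in
Liouville theory \cite{gl}, we find
\be
\label{three}
{\cal A}\propto\frac{\mu\sum_ia_i^{-1}}{\prod_i\ell(a_i)}\,
\Gamma\Big(\frac\kappa2\Big)
\Big[\frac{\mu^2}{2}\prod_i\ell(1-2a_i)\Big]^{-\kappa/2},
\ee
where $\kappa=1-2q+\sum p_i$ and momentum-conserving delta functions are
omitted. The integrals converge for $0<a_i<1/2$ and $\kappa>0$.

This can be checked independently in superconformal gauge, with the third
tachyon in picture 0. Its term $a_3\lambda\rho$ contracts with one Yukawa
vertex. The potential and the integral over $\vp_c$ are as before, and the
prefactor in (\ref{three}) is replaced by
\be
\mu a_3\int\frac{|z|^{-2a_3}|1-z|^{-2a_1}}{z}
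\Big(1-\frac1{\bar z}-\frac1{1-\bar z}\Big).
\ee
The bracket is the correlator of four $\lambda$'s. Its three terms give complex
beta integrals, equal to $\mu/\prod\ell(a_i)$ times $1/a_2$, $1/a_3$ and
$1/a_1$ respectively. The two gauges agree.

The equality (\ref{main}) shows that the alternative gauge describes the
condensate at every value of $X^+$, and that the dilaton shift of \cite{hk}
receives no corrections. It also identifies the zero modes of the propagating
gravitino with the odd moduli. Since the slice involves no choices, the
integrand is globally defined and needs no picture-changing operators. For
$g\leq2$, even spin structures never have Dirac zero modes, so there are no
spurious poles anywhere in their moduli spaces. For $g\geq3$ the slice
degenerates only on the divisor where the even theta constant vanishes.

Our result concerns integrands. We have not addressed the integration across
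this divisor, or near the boundary of moduli space, where a tachyonic string
has the same infrared problems in both gauges. Odd spin structures require a
modified gauge condition, and Ramond states require an extension of
(\ref{dict}). We expect the method to apply also to the Type 0 background of
\cite{hs}, where it would test the relation to the bosonic string at finite
$X^+$.

\end{document}
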